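\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\Sym}{\mathfrak{S}}

\title{Characters of symmetric groups in terms of free cumulants:\\
a short proof of the Dołęga--Féray--Śniady formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kerov polynomials express the normalized characters of the symmetric groups
through the free cumulants of a Young diagram. Dołęga, Féray and Śniady showed
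that their coefficients count factorizations of a cycle which satisfy a strict
marriage condition. We give a short and elementary proof, valid for all
conjugacy classes. It rests on one explicit linear map, which turns the Stanley
polynomial of a character into its Kerov polynomial.

\medskip\noindent{\bf Résumé.}
Dołęga, Féray et Śniady ont montré que les coefficients des polynômes de Kerov
comptent des factorisations d'un cycle soumises à une condition de mariage
stricte. Nous en donnons une preuve courte et élémentaire, valable pour toute
classe de conjugaison. Elle repose sur une application linéaire explicite qui
envoie le polynôme de Stanley d'un caractère sur son polynôme de Kerov.
\end{abstract}

\section{Introduction}

\subsection{Normalized characters and free cumulants}

Let $\lambda$ be a Young diagram with $n$ boxes and let $\chi^\lambda$ be the
corresponding irreducible character of $\Sym(n)$. The \emph{normalized
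character} of a permutation $\pi\in\Sym(k)$ is
\[
\Sigma_\pi^\lambda=\frac{n!}{(n-k)!}\,
\frac{\chi^\lambda(\pi)}{\chi^\lambda(\mathrm{id})}
\quad\text{if } k\le n,
\qquad \Sigma_\pi^\lambda=0\quad\text{if } k>n,
\]
where $\Sym(k)\subseteq\Sym(n)$ in the usual way. We abbreviate
$\Sigma_{(1,2,\dots,k)}$ to $\Sigma_k$. Write $s\lambda$ for the diagram
$\lambda$ magnified $s$ times in both directions. The \emph{free cumulants}
$R_2,R_3,\dots$ record how characters grow under this operation
\cite{Bia98,Bia03}:
\[
R_{k+1}^\lambda=\lim_{s\to\infty}s^{-(k+1)}\,\Sigma_k^{s\lambda}.
\]
As in \cite{DFS09}, we take this as their definition.

\subsection{Kerov polynomials}

The polynomials studied in this article are defined by the following result.

\begin{fact}[Kerov; see \cite{Bia03,IO02}]\label{fact:kerov}
For each permutation $\pi$ there is a polynomial $K_\pi\in\Q[x_2,x_3,\dots]$
such that $\Sigma_\pi^\lambda=K_\pi(R_2^\lambda,R_3^\lambda,\dots)$ for all
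Young diagrams $\lambda$.
\end{fact}

We write $K_k$ for the \emph{Kerov polynomial} of a cycle of length $k$. For
instance,
\[
K_3=x_4+x_2,\qquad K_4=x_5+5x_3,\qquad K_5=x_6+15x_4+5x_2^2+8x_2 .
\]
We assume nothing about $K_\pi$ except that it exists.

\subsection{The main result: coefficients of Kerov polynomials}

Let $C(\sigma)$ be the set of cycles of a permutation $\sigma$, fixed points
included. Our aim is a new proof of the following theorem.

\begin{theorem}[Dołęga, Féray, Śniady \cite{DFS09,DFS10}]\label{theo:main}
The coefficient $[x_2^{s_2}x_3^{s_3}\cdots]K_k$ counts the triples
$(\sigma_1,\sigma_2,h)$ in which:
\begin{enumerate}[label=(\alph*)]
\item $\sigma_1,\sigma_2\in\Sym(k)$ and $\sigma_1\sigma_2=(1,2,\dots,k)$;
\item\label{c:b} $|C(\sigma_2)|=s_2+s_3+\cdots$;
\item\label{c:c} $|C(\sigma_1)|+|C(\sigma_2)|=2s_2+3s_3+\cdots$;
\item\label{c:d} $h\colon C(\sigma_2)\to\{2,3,\dots\}$ takes each value $i$
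exactly $s_i$ times;
\item\label{c:e} whenever $\emptyset\ne A\subsetneq C(\sigma_2)$, the number of
cycles of $\sigma_1$ meeting some member of $A$ exceeds
$\sum_{v\in A}(h(v)-1)$.
\end{enumerate}
\end{theorem}

\subsection{Graph interpretation of condition \ref{c:e}}

All our graphs are finite, simple and bipartite, without isolated vertices. For
such a graph $G$ we write $V$ and $W$ for the sets of black and of white
vertices, $c(G)$ for the number of components, and $\Gamma(A)\subseteq W$ for
the set of neighbors of $A\subseteq V$.

A \emph{demand} on $G$ is a function $a\colon V\to\{1,2,\dots\}$ with
$\sum_v a(v)=|W|$. One may imagine that $v$ wishes to marry $a(v)$ of its
neighbors. The \emph{surplus} of $A\subseteq V$ is
\[
f(A)=|\Gamma(A)|-\sum_{v\in A}a(v),\qquad\text{so that } f(\emptyset)=f(V)=0 .
\]
We call $A$ \emph{crowded} if $A\ne\emptyset$ and $f(A)\le0$. An \emph{atom} is
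a crowded set which is minimal under inclusion. The pair $(G,a)$ is an
\emph{expander} if the black vertices of each component of $G$ form an atom. Put
\[
E_G=\sum_{a:\ (G,a)\text{ is an expander}}x_a,
\qquad\text{where } x_a=\prod_{v\in V}x_{a(v)+1}.
\]
In an expander the surpluses of the components are non-positive and add up to
zero, so they all vanish. Hence an expander is the same as a disjoint union of
connected expanders, and
\begin{equation}\label{eq:E-mult}
E_{G\sqcup H}=E_G\,E_H .
\end{equation}

For $\sigma_1,\sigma_2\in\Sym(k)$ let $G(\sigma_1,\sigma_2)$ be the graph with
$W=C(\sigma_1)$ and $V=C(\sigma_2)$, in which a white and a black cycle are
adjacent if they meet. It has at most $k$ edges, and its components correspond
to the orbits of $\langle\sigma_1,\sigma_2\rangle$. In particular, it is
connected when $\sigma_1\sigma_2=(1,\dots,k)$.

Set $a=h-1$ in Theorem~\ref{theo:main}. Condition \ref{c:d} says that
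$x_a=x_2^{s_2}x_3^{s_3}\cdots$, and it implies \ref{c:b}. Condition \ref{c:c}
then says that $a$ is a demand, and \ref{c:e} that $V$ is an atom. So the
theorem is the identity
\begin{equation}\label{eq:main}
K_k=\sum_{\sigma_1\sigma_2=(1,\dots,k)}E_{G(\sigma_1,\sigma_2)} .
\end{equation}

\subsection{General conjugacy classes}

Arbitrary permutations require no extra work, so we prove the following
statement, of which \eqref{eq:main} is the case $\pi=(1,\dots,k)$.

\begin{theorem}\label{theo:general}
For every $\pi\in\Sym(k)$,
\[
K_\pi=\sum_{\substack{\sigma_1,\sigma_2\in\Sym(k)\\ \sigma_1\sigma_2=\pi}}
(-1)^{|C(\pi)|-c(G(\sigma_1,\sigma_2))}\,E_{G(\sigma_1,\sigma_2)} .
\]
\end{theorem}

Grouping the factorizations by their orbits and using \eqref{eq:E-mult} turns
this into a moment--cumulant formula, in which the cumulants are the sums over
transitive factorizations. That is the form given in
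\cite[Theorem~1.6]{DFS10}.

\subsection{Earlier proofs}

Positivity of the coefficients of $K_k$ was conjectured by Kerov and first
proved by Féray \cite{Fer09}. We know of two routes to Theorem~\ref{theo:main}.
Like ours, both start from Fact~\ref{fact:kerov} and from the Stanley--Féray
formula, which writes a character as a signed sum of functions $N_G$ indexed by
graphs.

The first route \cite{DFS10}, illustrated on quadratic terms in
\cite{DFS09,Sni14}, expands the character in auxiliary functionals
$S_2,S_3,\dots$ and changes variables from these to free cumulants. The outcome
is rearranged with the help of identities between coefficients of Stanley
polynomials, and is finally evaluated as an Euler characteristic.

The second route \cite[Section~6]{Fer15}, which grew out of \cite{Fer09,DFS10},
is the closest to ours. It shows that the signed number of expanders on $G$
depends linearly on $N_G$, after which it suffices to look at forests. The
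difficulty lies in this linearity. It is deduced from a structure theorem, by
which cyclic inclusion-exclusion generates all relations between the $N_G$
\cite[Theorem~4]{Fer15}, and from the invariance of the count under cyclic
inclusion-exclusion \cite[Proposition~6.6]{Fer15}, for which Féray asks for an
elementary proof.

We keep Féray's reduction to forests, but obtain the linearity by writing the
linear map down (Proposition~\ref{prop:key}). Thus we need no description of the
relations between the $N_G$, no functionals $S_j$, no identities between
coefficients and no topology. All cancellations come from one remark: adding an
atom to a set cannot increase its surplus.

Some further ideas are borrowed. Alternating sums over chains of sets violating
\ref{c:e} already occur in \cite{DFS10}. The uncrossing in
Lemma~\ref{lem:atoms} is a standard technique of matching theory, and the proof
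of Lemma~\ref{lem:chains} is the argument behind Rota's crosscut theorem
\cite{Rot64}. The existence of our map was suggested by Brion's formula
\cite{Bri88} for the Minkowski sums of simplices studied in \cite{Pos09}, though
polytopes play no part in the proof.

\subsection{Contents of this article}

Sections~\ref{sec:stanley} and~\ref{sec:characters} recall the Stanley--Féray
formula together with its known proof, so that we rely only on
Fact~\ref{fact:kerov} and on the textbook properties of Young symmetrizers. The
new argument occupies Sections~\ref{sec:chains} and~\ref{sec:phi}, and
Section~\ref{sec:proof} concludes the proof. Section~\ref{sec:toy} contains an
example and a complement.

\section{Ingredients of the proof}

\subsection{Stanley polynomials of graphs}\label{sec:stanley}

Let $N_G^\lambda$ be the number of ways to assign a row of $\lambda$ to each
black vertex of $G$ and a column to each white vertex, so that the row and the
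column of adjacent vertices always cross in a box of $\lambda$. Since
$N_{G\sqcup H}=N_GN_H$, the functions $N_G$ span a $\Q$-algebra $\A$, whose unit
comes from the empty graph.

For positive integers $p_1,\dots,p_t$ and $q_1\le\dots\le q_t$, let
$\p\times\q$ be the diagram made of $p_i$ rows of length $q_i$ for each $i$.
Note that we list the \emph{shortest} rows first, unlike \cite{DFS09}. Once the
rows are assigned, the number of columns available to a white vertex is the
length of the shortest row given to its neighbors. Therefore $N_G^{\p\times\q}$
is the value, at $p_{t+1}=p_{t+2}=\dots=0$, of the formal series
\begin{equation}\label{eq:N}
\sum_{\phi\colon V\to\{1,2,\dots\}}\ \prod_{v\in V}p_{\phi(v)}
\prod_{w\in W}q_{\min\{\phi(v)\,:\,v\text{ adjacent to }w\}} .
\end{equation}
A polynomial which vanishes at all such $(\p,\q)$ is zero, as one sees by taking
$q_1$ and the differences $q_{i+1}-q_i$ as variables. We may therefore identify
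each element of $\A$ with its series, called its \emph{Stanley polynomial}.

\subsection{Stanley polynomials for characters and free cumulants}
\label{sec:characters}

The next formula was conjectured by Stanley \cite{Sta06} and established by
Féray \cite{Fer10}. The proof below is that of Féray and Śniady \cite{FS11}.

\begin{theorem}\label{theo:SF}
For $\pi\in\Sym(k)$ we have
$\displaystyle\Sigma_\pi=\sum_{\sigma_1\sigma_2=\pi}(-1)^{\sigma_1}
N_{G(\sigma_1,\sigma_2)}$, where $\sigma_1,\sigma_2$ run over $\Sym(k)$.
\end{theorem}

\begin{proof}
Let $\lambda$ have $n$ boxes. A map $T$ from $\{1,\dots,m\}$ to the boxes of
$\lambda$ is \emph{compatible} with $(\sigma_1,\sigma_2)\in\Sym(m)^2$ if it
sends each cycle of $\sigma_1$ into one column and each cycle of $\sigma_2$ into
one row. Let $y_T=\sum(-1)^{\sigma_1}\sigma_1\sigma_2\in\C[\Sym(m)]$, the sum
being over the pairs compatible with $T$. A given pair is compatible with
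exactly $N^\lambda_{G(\sigma_1,\sigma_2)}$ maps, so we must show that
$\Sigma_\pi^\lambda=\sum_T[\pi]y_T$, where $T$ runs over all maps defined on
$\{1,\dots,k\}$.

If $T(i)=T(j)$ with $i\ne j$, then $y_T=0$, because of the sign-reversing
involution $(\sigma_1,\sigma_2)\mapsto(\sigma_1\tau,\tau\sigma_2)$ with
$\tau=(i,j)$. So only injections matter, which settles the case $k>n$.

Let $k\le n$. For a bijection $U$ from $\{1,\dots,n\}$ to the boxes, $y_U$ is a
Young symmetrizer. Thus $e=\frac{\chi^\lambda(\mathrm{id})}{n!}y_U$ is an
idempotent and $\C[\Sym(n)]e$ has character $\chi^\lambda$
\cite[Sections~4.1--4.2]{FH91}. Computing the trace of $z\mapsto\pi^{-1}ze$ on
$\C[\Sym(n)]$ gives
$\chi^\lambda(\pi)=\chi^\lambda(\pi^{-1})=\sum_{g\in\Sym(n)}[\pi]\,geg^{-1}$,
that is,
\[
n!\,\frac{\chi^\lambda(\pi)}{\chi^\lambda(\mathrm{id})}
=\sum_{\text{bijections }U}[\pi]y_U .
\]
If $\sigma_1\sigma_2=\pi$ contributes to $[\pi]y_U$ and $i>k$, then $U$ puts $i$
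and $\sigma_2(i)=\sigma_1^{-1}(i)$ in the same row and the same column, so both
permutations fix $i$. Hence $[\pi]y_U=[\pi]y_T$ for the restriction $T$ of $U$
to $\{1,\dots,k\}$. Each injection $T$ arises from $(n-k)!$ bijections, and the
formula follows.
\end{proof}

\begin{corollary}\label{coro:R}
The free cumulant $R_{k+1}$ is the sum of
$(-1)^{\sigma_1}N_{G(\sigma_1,\sigma_2)}$ over the factorizations
$\sigma_1\sigma_2=(1,\dots,k)$ whose graph has $k+1$ vertices. All these graphs
are trees.
\end{corollary}

\begin{proof}
We have $N_G^{s\lambda}=s^{|V|+|W|}N_G^\lambda$. A connected graph with at most
$k$ edges has at most $k+1$ vertices, and if it has $k+1$ then it is a tree.
\end{proof}

\subsection{Chains of crowded sets}\label{sec:chains}

Fix a graph $G$ and a demand $a$. From $\Gamma(A\cup B)=\Gamma(A)\cup\Gamma(B)$
and $\Gamma(A\cap B)\subseteq\Gamma(A)\cap\Gamma(B)$ we get
\begin{align}
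f(A)+f(B)&\ge f(A\cup B)+f(A\cap B),\label{eq:sub}\\
f(A)+f(B)&=f(A\cup B)+|\Gamma(A)\cap\Gamma(B)|
\qquad\text{if }A\cap B=\emptyset.\label{eq:disjoint}
\end{align}

\begin{lemma}\label{lem:atoms}
Every non-empty union of atoms is crowded. If a family $\B$ of atoms has union
$V$, then its members are precisely the black vertex sets of the components of
$G$.
\end{lemma}

\begin{proof}
Let $B$ be an atom. Its proper subsets have non-negative surplus, so
$f(A\cap B)\ge f(B)$ for every $A\subseteq V$. By \eqref{eq:sub},
\[
f(A\cup B)\le f(A),
\]
which gives the first claim.

Suppose that $\bigcup\B=V$. Adding the members of $\B$ to an arbitrary set $A$,
one at a time, we find $f(A)\ge f(V)=0$. In particular, atoms have surplus zero.
For distinct $B,B'\in\B$, inequality \eqref{eq:sub} now forces
$f(B\cup B')=f(B\cap B')=0$. Hence $B\cap B'=\emptyset$ by minimality, and
$\Gamma(B)\cap\Gamma(B')=\emptyset$ by \eqref{eq:disjoint}. It follows that the
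black vertex set $A$ of any component lies within a single $B\in\B$. Finally,
$f(A)+f(V\setminus A)=0$ by \eqref{eq:disjoint}, so $f(A)=0$, and $A=B$ by
minimality.
\end{proof}

For $U\subseteq V$ let $\mu_a(U)$ be the sum of $(-1)^r$ over all chains
$\emptyset=A_0\subsetneq A_1\subsetneq\dots\subsetneq A_r=U$, $r\ge0$, in which
$A_1,\dots,A_r$ are crowded.

\begin{lemma}\label{lem:chains}
If $(G,a)$ is an expander then $\mu_a(V)=(-1)^{c(G)}$. Otherwise $\mu_a(V)=0$.
\end{lemma}

\begin{proof}
Let $\nu(U)$ be the sum of $(-1)^{|\B|}$ over all families $\B$ of atoms with
union $U$. Both $\mu_a$ and $\nu$ equal $1$ at $\emptyset$. Both vanish on
non-empty sets which are not crowded; for $\nu$ this is the first claim of
Lemma~\ref{lem:atoms}. If $U$ is crowded, then
\[
\sum_{A\subseteq U}\mu_a(A)=0,\qquad
\sum_{A\subseteq U}\nu(A)=(1-1)^{\#\{\text{atoms contained in }U\}}=0,
\]
where the first equality comes from deleting the last set of each chain ending
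at $U$. By induction on $|U|$ we get $\mu_a=\nu$. By the second claim of
Lemma~\ref{lem:atoms}, the sum $\nu(V)$ has the single term $(-1)^{c(G)}$ if
$(G,a)$ is an expander, and has no terms otherwise.
\end{proof}

\subsection{From Stanley polynomials to expanders}\label{sec:phi}

Call a monomial \emph{packed} if it has the form
$p_1^{m_1}q_1^{n_1}\cdots p_r^{m_r}q_r^{n_r}$ with all $m_i\ge1$ and $n_i\ge0$.
For such a monomial put $m=m_1+\dots+m_r$ and define
\begin{equation}\label{eq:Phi}
\Phi\big(p_1^{m_1}q_1^{n_1}\cdots p_r^{m_r}q_r^{n_r}\big)
=(-1)^{m-r}\sum x_{a_1+1}\cdots x_{a_m+1},
\end{equation}
where the sum runs over the sequences of positive integers $(a_1,\dots,a_m)$
such that
\[
a_1+a_2+\dots+a_{m_1+\dots+m_i}\ \ge\ n_1+\dots+n_i
\quad\text{for }1\le i\le r,\text{ with equality for }i=r .
\]
In particular $\Phi(1)=1$. Let $\Phi$ vanish on all other monomials. There are
finitely many packed monomials of each degree, so we obtain a linear map
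$\Phi\colon\A\to\Q[x_2,x_3,\dots]$.

\begin{proposition}\label{prop:key}
For every graph $G$ we have $\Phi(N_G)=(-1)^{|V|-c(G)}E_G$. Consequently $\Phi$
is a homomorphism of algebras.
\end{proposition}

\begin{proof}
The term of \eqref{eq:N} indexed by $\phi$ is packed exactly when the image of
$\phi$ is $\{1,\dots,r\}$ for some $r$. Such maps correspond bijectively to the
chains $\emptyset=A_0\subsetneq\dots\subsetneq A_r=V$, through
$A_i=\{v:\phi(v)\le i\}$. The exponents of the term satisfy
\[
m_1+\dots+m_i=|A_i|,\qquad n_1+\dots+n_i=|\Gamma(A_i)| .
\]
Fix a numbering of $V$ along which $\phi$ weakly increases. The sequences in
\eqref{eq:Phi} then become exactly the demands for which $A_1,\dots,A_r$ are all
crowded. Summing over the chains and exchanging the two sums, we get
\[
\Phi(N_G)=(-1)^{|V|}\sum_{\text{demands }a}\mu_a(V)\,x_a,
\]
and Lemma~\ref{lem:chains} gives the formula. Since $|V|$ and $c(G)$ add under
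disjoint union, \eqref{eq:E-mult} yields
$\Phi(N_GN_H)=\Phi(N_{G\sqcup H})=\Phi(N_G)\Phi(N_H)$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{theo:main} and~\ref{theo:general}]
If $\sigma_1\sigma_2=\pi$, then
$(-1)^{\sigma_1}=(-1)^{|C(\pi)|-|C(\sigma_2)|}$. So for
$G=G(\sigma_1,\sigma_2)$, Proposition~\ref{prop:key} reads
\begin{equation}\label{eq:term}
\Phi\big((-1)^{\sigma_1}N_G\big)=(-1)^{|C(\pi)|-c(G)}E_G .
\end{equation}
In particular, $\Phi(R_{k+1})$ is the sum of $E_G$ over the factorizations of
Corollary~\ref{coro:R}, whose graphs are trees.

A tree with at least two black vertices has a white vertex $w$ of degree at
least two. Let $A$ be the black vertex set of one component of $G-w$. The sets
$A$ and $V\setminus A$ are non-empty and $w$ is their only common neighbor. By
\eqref{eq:disjoint}, $f(A)+f(V\setminus A)=1$ for every demand. One of the two
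sets is therefore crowded, so $V$ is not an atom and $E_G=0$.

There remains the factorization with one black and $k$ white vertices, namely
$\sigma_1=\mathrm{id}$, $\sigma_2=(1,\dots,k)$, for which $E_G=x_{k+1}$. Thus
\[
\Phi(R_j)=x_j\qquad\text{for all }j\ge2 .
\]

Now apply the homomorphism $\Phi$ to the identity
$\Sigma_\pi=K_\pi(R_2,R_3,\dots)$, which holds in $\A$. We obtain
\[
\Phi(\Sigma_\pi)=K_\pi(x_2,x_3,\dots).
\]
By Theorem~\ref{theo:SF} and \eqref{eq:term}, the left-hand side is the sum in
Theorem~\ref{theo:general}. For $\pi=(1,\dots,k)$ all signs are positive and we
get \eqref{eq:main}, which is Theorem~\ref{theo:main}.
\end{proof}

\section{Toy example and a complement}\label{sec:toy}

\subsection{Toy example: two black vertices}

Let $V=\{u,v\}$. Suppose that $\alpha$ white vertices are adjacent only to $u$,
that $\beta$ are adjacent only to $v$, and that $\gamma$ are adjacent to both.
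The packed part of $N_G$ is
\[
p_1^2q_1^{\alpha+\beta+\gamma}+p_1p_2q_1^{\alpha+\gamma}q_2^{\beta}
+p_1p_2q_1^{\beta+\gamma}q_2^{\alpha}.
\]
Under $\Phi$ these three terms give a demand $a$ the weight
\[
-1+\mathbf 1_{a(u)\ge\alpha+\gamma}+\mathbf 1_{a(u)\le\alpha}.
\]
If $\gamma\ge1$, the weight is $-1$ when $\alpha<a(u)<\alpha+\gamma$, which is
condition \ref{c:e}, and is zero otherwise. If $\gamma=0$, the graph is a union
of two stars, only $a(u)=\alpha$ survives, and
$\Phi(N_G)=x_{\alpha+1}x_{\beta+1}$.

As a numerical illustration, the terms of $\Sigma_5$ which contribute to $x_2^2$
are $-40\,p_1^2q_1^2-35\,p_1p_2q_1q_2$. Their image is $(40-35)x_2^2=5x_2^2$, in
agreement with the value of $K_5$ above.

\subsection{Expansion in the functionals of shape}

The article \cite{DFS09} also contains an easier companion of
Theorem~\ref{theo:main}, concerning the polynomial $J_k$ for which
$\Sigma_k=J_k(S_2,S_3,\dots)$, where
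$S_j^\lambda=(j-1)\iint_\lambda(x-y)^{j-2}\,dx\,dy$. We have not needed it. For
completeness we recall it, with a condensed version of the original argument.

\begin{proposition}[\cite{DFS09}]
For $j_1,\dots,j_l\ge2$, the value of
$(-1)^{l-1}\partial_{S_{j_1}}\cdots\partial_{S_{j_l}}J_k$ at the origin counts
the factorizations $\sigma_1\sigma_2=(1,\dots,k)$ with a bijective labeling of
$C(\sigma_2)$ by $1,\dots,l$ such that, for each $i$, exactly $j_i-1$ cycles of
$\sigma_1$ have $i$ as the largest label among the cycles they meet.
\end{proposition}

\begin{proof}
Integrate over each rectangle of $\p\times\q$ separately. Every monomial of
$S_j^{\p\times\q}$ is then seen to be divisible by some $p_iq_i$ and to involve
no other $q$-variable, and the part linear in $\p$ is $\sum_ip_iq_i^{j-1}$. The
monomial $M=\prod_{i=1}^lp_iq_i^{j_i-1}$ has degree $l$ in $\p$ and involves $l$
different $q$-variables. So it can occur in $S_{k_1}\cdots S_{k_r}$ only if
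$r=l$, and then its coefficient is the number of $\tau\in\Sym(l)$ with
$k_{\tau(i)}=j_i$ for all $i$. Hence the derivative equals $[M]\Sigma_k$.
Theorem~\ref{theo:SF} and \eqref{eq:N} give the claim with ``smallest'' in place
of ``largest''. It remains to reverse both the labels and the order of the
derivatives.
\end{proof}

\end{document}
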